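\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
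\newcommand{\set}[1]{\left\{#1\right\}}

\title[Nonlinear rigidity in $L_p$]
{Nonlinear rigidity in $L_p$ for $0<p<1$ and the Lipschitz fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<p<1$. We prove that the theorems of Benyamini--Sternfeld and
Lin--Sternfeld on Lipschitz maps without fixed points fail in
quasi-Banach spaces. The space $L_p$ contains a noncompact bounded
closed convex set, and an infinite-dimensional closed subspace $X$,
such that every Lipschitz self-map of the set or of the unit ball of
$X$ has a fixed point. The same holds for H\"older maps of any order
greater than $p$, and this threshold is exact. The reason is a
nonlinear form of Kalton--Roberts rigidity: all these maps have the
form $x\mapsto\lambda x+b$. More generally, we embed every Banach
space $V$ isometrically in a $p$-Banach space $X(V)$ so that the
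Lipschitz maps from $X(V)$ to $X(W)$ are, up to translation, just the
canonical extensions of the linear operators from $V$ to $W$. Every
Lipschitz isomorphism from $X(V)$ onto a quasi-Banach space is affine.
\end{abstract}

\maketitle

\section{Introduction}

\noindent We work over the real field, with a fixed exponent $0<p<1$,
and write $L_p=L_p[0,1]$. A map $f$ between subsets of quasi-normed
spaces is \emph{$\alpha$-H\"older} if there is a constant $L$ with
$\norm{f(x)-f(y)}\leq L\norm{x-y}^\alpha$ for all $x,y$. It is
\emph{Lipschitz} if this holds with $\alpha=1$. A self-map $f$ has
\emph{positive displacement} if $\inf_x\norm{f(x)-x}>0$.

Extending work of Nowak \cite{Nowak}, Benyamini and Sternfeld \cite{BS}
proved that the unit ball of every infinite-dimensional normed space
admits a Lipschitz self-map with positive displacement and a Lipschitz
retraction onto the sphere. Lin and Sternfeld \cite{LS} obtained a
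Lipschitz self-map with positive displacement on every noncompact
bounded closed convex subset of a Banach space. See
\cite{Barroso,BF} for H\"older variants. For continuous maps local
convexity is irrelevant, since noncompact convex subsets of metric
linear spaces never have the fixed point property \cite{DM}. The
Lipschitz constructions, however, use real-valued Lipschitz functions,
and on $L_p$ all such functions are constant
\cite{Albiac2008,Albiac2011}. This leaves the question of whether the
two theorems hold in quasi-Banach spaces, to which we know of no earlier
answer. Our first result shows that both are false.

\begin{theoremintro}\label{thm:A}
There are a noncompact bounded closed convex set $C\subseteq L_p$ and an
infinite-dimensional closed subspace $X\subseteq L_p$ such that, for
every $\alpha>p$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item every $\alpha$-H\"older map $C\to C$ has a fixed point;
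\item every $\alpha$-H\"older map $B_X\to B_X$ has a fixed point;
\item every $\alpha$-H\"older map $B_X\to S_X$ is constant.
\end{enumerate}
In particular, these assertions hold for Lipschitz maps.
\end{theoremintro}

The range of exponents in (i) and (ii) cannot be enlarged, and a space
as in (ii) must have very few linear functionals.

\begin{theoremintro}\label{thm:B}
Let $Y$ be an infinite-dimensional $p$-Banach space. Then $B_Y$, and
every noncompact bounded closed convex subset of $Y$, admits a
$p$-H\"older self-map with positive displacement. If $Y^*$ is
infinite-dimensional, then $B_Y$ admits a Lipschitz self-map with
positive displacement.
\end{theoremintro}

Theorem~\ref{thm:A} comes from a rigidity phenomenon. Kalton and
Roberts \cite{KR} constructed an infinite-dimensional closed subspace
of $L_p$ whose only continuous \emph{linear} endomorphisms are the
multiples of the identity. We show that linearity can be replaced by a
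weak regularity assumption. Say that $f$ is \emph{of order greater than
$p$ at $x$} if there are $\alpha>p$ and $L$ such that
$\norm{f(y)-f(x)}\leq L\norm{y-x}^\alpha$ for all $y$ near $x$.

\begin{theoremintro}\label{thm:C}
To each Banach space $V$ one can assign a closed subspace $X(V)$ of
$L_p([0,1];V)$ containing $V$ isometrically, and to each bounded
operator $T\colon V\to W$ an extension
$\widetilde T\colon X(V)\to X(W)$ of the same norm, compatibly with
linear combinations, composition and identities, so that the following
holds. If $U\subseteq X(V)$ is open and connected and
$f\colon U\to X(W)$ is of order greater than $p$ at every point, then
\[
 f(u)=\widetilde Tu+b\qquad(u\in U)
\]
for some bounded operator $T\colon V\to W$ and some $b\in X(W)$. The
space $X=X(\RR)$ is infinite-dimensional.
\end{theoremintro}

Thus the only Lipschitz self-maps of $X$, and the only everywhere
Fr\'echet differentiable ones, are the \emph{homotheties}
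$x\mapsto\lambda x+b$, where $\lambda\in\RR$ and $b\in X$. The exponent
is again sharp, since $x\mapsto\norm x^px_0$ is $p$-H\"older. We also
deduce that every Lipschitz isomorphism from $X(V)$ onto any
quasi-Banach space is affine. In contrast, Lipschitz isomorphic
separable spaces need not even be linearly isomorphic, as was shown in
\cite{AK} for quasi-Banach spaces and in \cite{OpenAI} for Banach
spaces. Moreover, the usual way of linearizing, by differentiation,
breaks down in every nonlocally convex space \cite{AAW}.

The strategy of letting each direction in a dense set split into small
pieces at its own sparse family of scales goes back to \cite{KR}. Our
extension step is arranged so that the splitting happens at the extreme
rate allowed in a $p$-Banach space, cannot be detected by a small number
of vectors, and can be carried out close to a line segment. The first
two features give the sharp exponent, and the third allows us to treat
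convex sets.

Section~\ref{sec:prelim} fixes notation and reduces pointwise conditions
to uniform ones. Section~\ref{sec:towers} introduces the extensions and
proves that H\"older maps preserve the distinguished directions. Convex
sets are treated in Section~\ref{sec:convex} and open sets in
Section~\ref{sec:open}. Section~\ref{sec:critical} contains the proof of
Theorem~\ref{thm:B}, and Section~\ref{sec:applications} gives the
applications.

\section{Preliminaries}\label{sec:prelim}

If $E$ is a $p$-Banach space, then $d(x,y)=\norm{x-y}^p$ is a complete
metric on $E$. We write $B_E$ and $S_E$ for the closed unit ball and the
unit sphere, and
\[
 U(x,r)=\set{y\in E:\norm{y-x}^p<r}.
\]
This open ball is star-shaped about $x$, hence connected. The
\emph{convexity constant} $\kappa(E)$ is the least $c\in[1,\infty]$ such
that $\norm{\sum x_i}\leq c\sum\norm{x_i}$ for all finite families in
$E$. Choosing almost minimal representatives shows that
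$\kappa(E/H)\leq\kappa(E)$ for every proper closed subspace $H$. We put
$[N]=\{1,\dots,N\}$ and $[0]=\varnothing$.

Two standard facts will be used. A countable $\ell_p$-sum of spaces
$L_p(\Omega;V)$ over a standard probability space $\Omega$ embeds
isometrically in $L_p([0,1];V)$. Gaussian variables embed $\ell_2$
isometrically in $L_p$, and hence $L_p([0,1];\ell_2)$ embeds
isometrically in $L_p$.

\begin{lemma}[From uniform to pointwise conditions]\label{lem:Baire}
Let $E$ and $Y$ be $p$-Banach spaces. Suppose that, for every
$\alpha>p$, each $\alpha$-H\"older map from an open ball of $E$ into $Y$
agrees near the center with a continuous affine map. If $U\subseteq E$
is open and connected and $f\colon U\to Y$ is of order greater than $p$
at every point, then $f$ is the restriction of a continuous affine map.
\end{lemma}

\begin{proof}
The map $f$ is continuous. Let $G$ be the open set of points near which
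$f$ agrees with a continuous affine map. On a connected open subset of
$G$, $f$ is given by a single affine map. It therefore suffices to show
that $Z=U\setminus G$ is empty. Suppose otherwise.

Put $\alpha_n=p+(1-p)/n$, and let $Z_n$ be the set of $z\in Z$ such that
\begin{equation}\label{eq:Baire}
 d(f(y),f(z))\leq n\,d(y,z)^{\alpha_n}
\end{equation}
whenever $y\in U$ and $d(y,z)<1/n$. These sets are closed in $Z$ and
cover it. By Baire's theorem there are $n$, $z_0\in Z$ and $r>0$ such
that $U(z_0,4r)\subseteq U$ and \eqref{eq:Baire} holds for all
$y\in U(z_0,4r)$ and $z\in Z\cap U(z_0,4r)$. Write $\alpha=\alpha_n\leq1$.

Let $x,y\in U(z_0,r)$ be distinct, and put
\[
 \delta=\inf_{z\in Z}d(x,z)<r,\qquad \eta=\max\{\delta,d(x,y)\}<2r.
\]
Choose $z\in Z$ with $d(x,z)<\min\{2\eta,r\}$. If $d(x,w)\leq\eta$, two
applications of \eqref{eq:Baire} give
\[
 d(f(x),f(w))\leq n(2^\alpha+3^\alpha)\eta^\alpha\leq5n\eta^\alpha.
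\]
If $\eta=d(x,y)$, take $w=y$. Otherwise $\eta=\delta>d(x,y)$ and $f$ is
affine on $U(x,\delta)$. Taking the point $w$ on the ray from $x$
through $y$ with $d(x,w)=\delta$, we obtain
\[
 d(f(x),f(y))=\frac{d(x,y)}{\delta}\,d(f(x),f(w))
 \leq5n\,\delta^{\alpha-1}d(x,y)\leq5n\,d(x,y)^\alpha.
\]
Thus $f$ is $\alpha$-H\"older on $U(z_0,r)$. The hypothesis gives
$z_0\in G$, a contradiction.
\end{proof}

\section{Splitting extensions and towers}\label{sec:towers}

We first describe an isometric extension in which every vector of a
prescribed subspace becomes a sum of many small vectors. We then iterate
it at lacunary scales and show that the subspace can be recovered from
this property.

\subsection{One extension}

\begin{definition}\label{def:extension}
Let $H$ be a closed subspace of a $p$-Banach space $E$, let $N\in\NN$
and let $K\geq1$. We denote by $E[H,N,K]$ the space of all maps
$F\colon[N]\to E$ such that $F(s)-F(t)\in H$ for all $s,t\in[N]$, with
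\begin{equation}\label{eq:one-step}
 \norm F^p=\frac1N\sum_{s}\norm{F(s)}^p
   +\frac K{N^2}\sum_{s,t}\norm{F(s)-F(t)}^p.
\end{equation}
\end{definition}

This is a $p$-Banach space, and we identify $E$ isometrically with the
subspace of constant maps. For $g\colon[N]\to\RR$ and $h\in H$, let $gh$
be the map $s\mapsto g(s)h$.

\begin{lemma}\label{lem:extension}
Put $E'=E[H,N,K]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $h\in H$, $b\in[N]$ and $g\colon[N]\to[-1,1]$, then
\[
 \norm{gh}^p\leq3K\norm h^p,\qquad
 \norm{\one_{\{b\}}h}^p\leq\frac{3K}N\norm h^p.
\]
\item The quotient map $E\to E/H$ extends to a linear contraction
$Q\colon E'\to E/H$.
\item If $F_1,\dots,F_n\in E'$ and $n\leq K$, there is $s\in[N]$ such
that, for every $i$,
\[
 \norm{F_i(s)}\leq\norm{F_i},\qquad
 \frac1N\sum_t\norm{F_i(s)-F_i(t)}^p\leq\frac nK\norm{F_i}^p.
\]
\item $\kappa(E')\leq(N+N^2)^{1/p-1}\kappa(E)$.
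\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is read off from \eqref{eq:one-step}, using
$1+2K\leq3K$. For (ii), put $QF=F(s)+H$. This does not depend on $s$, so
$\norm{QF}\leq\min_s\norm{F(s)}\leq\norm F$.

For (iii), put $\varphi_i(s)=N^{-1}\sum_t\norm{F_i(s)-F_i(t)}^p$, and
let $m_i$ be the mean of $\varphi_i$ over $[N]$. The function
$\sum_{i:m_i>0}\varphi_i/m_i$ has mean at most $n$, so there is $s$ with
$\varphi_i(s)\leq nm_i$ for every $i$. Since $Km_i\leq\norm{F_i}^p$,
this is the second inequality. Averaging the $p$-triangle inequality
over $t$ gives the first:
\[
 \norm{F_i(s)}^p\leq\frac1N\sum_t\norm{F_i(t)}^p+\varphi_i(s)
 \leq\frac1N\sum_t\norm{F_i(t)}^p+Km_i=\norm{F_i}^p.
\]

Finally, \eqref{eq:one-step} has the form
$\norm F^p=\sum_{j=1}^D\norm{\Lambda_jF}^p$, where $D=N+N^2$ and the
maps $\Lambda_j\colon E'\to E$ are linear. Hence
\[
 \sum_j\norm{\Lambda_jF}\leq\norm F\leq D^{1/p-1}\sum_j\norm{\Lambda_jF},
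\]
and (iv) follows.
\end{proof}

\subsection{Lacunary towers}

The following numerical parameters are fixed once and for all. Let
$n_0=c_0=1$. Given $n_{k-1}$ and $c_{k-1}$, choose positive integers
$K_k$, $M_k$, $N_k$, in this order, so that
\begin{equation}\label{eq:parameters}
 K_k=n_{k-1}+1,\qquad M_k^p\geq3\cdot2^kK_k,\qquad
 N_k^{1/(pk)}\geq2^kc_{k-1}M_k,
\end{equation}
and put
\[
 n_k=M_kN_k,\qquad c_k=(N_k+N_k^2)^{1/p-1}c_{k-1}.
\]
Then $N_k\geq2$ and $n_k\geq2^kK_k$. In particular,
$\sum_kK_k^{-1}<\infty$ and
\begin{equation}\label{eq:lacunary}
 K_j\geq n_k+1\qquad(j>k).
\end{equation}

\begin{definition}
A \emph{tower} over a Banach space $E_0$ is a sequence of spaces
\[
 E_k=E_{k-1}[H_k,N_k,K_k]\qquad(k\geq1),
\]
where $H_k$ is any closed subspace of $E_{k-1}$. Its \emph{limit} $E$ is
the completion of $\bigcup_kE_k$.
\end{definition}

By Lemma~\ref{lem:extension}(iv), $\kappa(E_k)\leq c_k$ in every tower.

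The quasi-norm of the limit has an explicit form. Give
$\Omega=\prod_k[N_k]$ the product of the uniform probabilities. An
element of $E_k$ can be viewed as an $E_0$-valued function on $\Omega$
that depends on the first $k$ coordinates only. For $s,t\in\Omega$ and
$A\subseteq\NN$, let $s^A$ be obtained from $s$ by replacing its
coordinates in $A$ by those of $t$. For a finite set $S\subseteq\NN$,
put
\[
 J_SF(s,t)=\Bigl(\prod_{j\in S}K_j\Bigr)^{1/p}
   \sum_{A\subseteq S}(-1)^{\abs A}F(s^A).
\]
If $F\in E_k$, then $J_SF=0$ unless $S\subseteq[k]$, and induction on
$k$ gives
\begin{equation}\label{eq:norm}
 \norm F^p=\sum_S\norm{J_SF}_{L_p(\Omega^2;E_0)}^p.
\end{equation}
Indeed, the first sum in \eqref{eq:one-step} produces the sets $S$ that
omit $k$, and the second produces those that contain $k$. Consequently,
\emph{the limit of a tower over $E_0$ is linearly isometric to a closed
subspace of $L_p([0,1];E_0)$.}

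Let $u\in E$ and $h\in H_k$. The \emph{$k$th chain from $u$ to $u+h$} is
the sequence $w_0,\dots,w_{n_k}$ given by
\begin{equation}\label{eq:chain}
 w_{aN_k+b}=u+\frac a{M_k}h+\frac1{M_k}\one_{[b]}h
 \qquad(0\leq a<M_k,\ 0\leq b\leq N_k).
\end{equation}
The definition is consistent because $\one_{[N_k]}h=h$. Note that
$w_0=u$ and $w_{n_k}=u+h$.

\begin{lemma}[Chains]\label{lem:chain}
The chain \eqref{eq:chain} has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\dist(w_i,[u,u+h])^p\leq2^{-k}\norm h^p$ for every $i$.
\item If $\alpha\geq p+1/k$ and $f$ is $\alpha$-H\"older with constant
$L$ on a set containing the chain, then
\[
 c_{k-1}\sum_{i=1}^{n_k}\norm{f(w_i)-f(w_{i-1})}
 \leq2^{-k}L\norm h^\alpha.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:parameters}, $3K_kM_k^{-p}\leq2^{-k}$.
Lemma~\ref{lem:extension}(i) now gives (i), and also
$\norm{w_i-w_{i-1}}\leq N_k^{-1/p}\norm h$. The left-hand side in (ii)
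is therefore at most
\[
 c_{k-1}M_kN_k^{1-\alpha/p}L\norm h^\alpha
 \leq c_{k-1}M_kN_k^{-1/(pk)}L\norm h^\alpha
 \leq2^{-k}L\norm h^\alpha.\qedhere
\]
\end{proof}

\subsection{Recovering the distinguished subspaces}

The next lemma is a converse to the existence of chains: a vector that
splits cheaply into $n_k$ pieces must lie close to $H_k$.

\begin{lemma}[Detection]\label{lem:detection}
Let $E$ be the limit of a tower, let $z\in E$, and let $I\subseteq\NN$ be
infinite. Suppose that $z=\sum_{i=1}^{n_k}y_{k,i}$ for each $k\in I$,
where $y_{k,i}\in E$ and
\[
 \varepsilon_k:=c_{k-1}\sum_{i=1}^{n_k}\norm{y_{k,i}}\longrightarrow0
 \qquad(k\in I).
\]
Then $\dist(z,H_k)\to0$ along $I$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, and choose $m$ and $z'\in E_m$ with
$\norm{z-z'}<\varepsilon$. Let $k\in I$ with $k>m$. Approximate each
$y_{k,i}$ closely enough by a vector $y_i$ in a common space $E_l$,
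$l\geq k$, and put $y_0=z'-\sum_{i\geq1}y_i$. We obtain
\begin{equation}\label{eq:decomposition}
 z'=\sum_{i=0}^{n_k}y_i,\qquad\norm{y_0}<\varepsilon,\qquad
 c_{k-1}\sum_{i=1}^{n_k}\norm{y_i}<\varepsilon_k+2^{-k}.
\end{equation}

Suppose that $l>k$. By \eqref{eq:lacunary},
Lemma~\ref{lem:extension}(iii) applies to the $n_k+1$ vectors
$y_0,\dots,y_{n_k}$ in $E_l$. It gives $s\in[N_l]$ with
$\norm{y_i(s)}\leq\norm{y_i}$ for all $i$. Evaluation at $s$ is a linear
map $E_l\to E_{l-1}$ that fixes $z'$, so the vectors $y_i(s)$ again
satisfy \eqref{eq:decomposition}. Repeating this step, we may assume
that $l=k$.

Now apply the contraction $Q\colon E_k\to E_{k-1}/H_k$ from
Lemma~\ref{lem:extension}(ii). Since $z'\in E_{k-1}$ and the quotient
has convexity constant at most $c_{k-1}$,
\[
 \dist(z',H_k)^p
 \leq\norm{Qy_0}^p+\Bigl\lVert\sum_{i=1}^{n_k}Qy_i\Bigr\rVert^p
 \leq\varepsilon^p+(\varepsilon_k+2^{-k})^p.
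\]
Hence $\limsup_{k\in I}\dist(z,H_k)^p\leq2\varepsilon^p$, and
$\varepsilon$ was arbitrary.
\end{proof}

\begin{proposition}[Preservation of directions]\label{prop:directions}
Let $E$ and $E'$ be the limits of towers with distinguished subspaces
$(H_k)$ and $(H'_k)$. Let $A\subseteq E$, let $u,h\in E$, and let
$\alpha>p$. Suppose that $I\subseteq\NN$ is infinite and that, for each
$k\in I$, we have $h\in H_k$ and the $k$th chain from $u$ to $u+h$ lies
in $A$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $\alpha$-H\"older map $f$ from $A$ into a Banach space
satisfies $f(u+h)=f(u)$.
\item If $H'_k$ is the same space $H'$ for all $k\in I$, then every
$\alpha$-H\"older map $f\colon A\to E'$ satisfies $f(u+h)-f(u)\in H'$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k\in I$, the vector $f(u+h)-f(u)$ is the sum of the $n_k$
increments of $f$ along the $k$th chain. Lemma~\ref{lem:chain}(ii)
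estimates these increments when $k$ is large. In case (i) we conclude by
the triangle inequality. In case (ii) we apply
Lemma~\ref{lem:detection} in $E'$ and use that $H'$ is closed.
\end{proof}

In the next two sections the spaces $H_k$ are chosen by bookkeeping. Fix
pairwise disjoint infinite sets $I_{l,i}\subseteq\{l+1,l+2,\dots\}$,
where $l\geq0$ and $i\geq1$. At stage $l$ we produce a countable list of
objects, and we use the $i$th of them at every stage $k\in I_{l,i}$. At
the remaining stages we use any object from the initial list. In this
way every object ever listed is used infinitely often.

\section{Convex sets}\label{sec:convex}

\begin{theorem}\label{thm:convex}
There are a closed subspace $E$ of $L_p$ and a noncompact bounded closed
convex set $C\subseteq E$ such that, for every $\alpha>p$, each
$\alpha$-H\"older map $f\colon C\to E$ is the restriction of a
homothety.
\end{theorem}

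\begin{proof}
We build a tower over $E_0=\ell_2$, together with increasing convex sets
$C_k\subseteq E_k$ and increasing countable dense sets
$R_k\subseteq C_k$. Let $C_0=B_{\ell_2}$. At stage $k$, bookkeeping
supplies distinct points $u_k,v_k\in R_{k-1}$. Put $h_k=v_k-u_k$,
$H_k=\RR h_k$, and
\[
 C_k=C_{k-1}+\set{M_k^{-1}gh_k:\ g\colon[N_k]\to[0,1]}.
\]
We arrange that each pair of distinct points of $R=\bigcup_kR_k$ occurs
as $(u_k,v_k)$ infinitely often. The limit $E$ embeds isometrically in
$L_p([0,1];\ell_2)$, hence in $L_p$. Let $C$ be the closure of
$\bigcup_kC_k$ in $E$.

The set $C$ is closed and convex, and it is noncompact because it
contains $B_{\ell_2}$. Let $D_k$ be the diameter of $C_k$ for the metric
$d$. Lemma~\ref{lem:extension}(i) and \eqref{eq:parameters} give
\[
 D_k\leq D_{k-1}+2^{-k}\norm{h_k}^p\leq(1+2^{-k})D_{k-1}.
\]
Thus $C$ is bounded.

Since $[u_k,v_k]\subseteq C_{k-1}$, the $k$th chain from $u_k$ to $v_k$
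lies in $C_k$. Proposition~\ref{prop:directions}(ii) therefore yields
\begin{equation}\label{eq:parallel}
 f(v)-f(u)\in\RR(v-u)
\end{equation}
for all distinct $u,v\in R$. By continuity, \eqref{eq:parallel} holds
for all distinct $u,v\in C$.

Fix such a pair $u,v$. Subtracting a multiple of the identity from $f$,
we may assume that $f(u)=f(v)$. If $w\in C$ is not on the line through
$u$ and $v$, then
\[
 f(w)-f(u)\in\RR(w-u)\cap\RR(w-v)=\{0\}.
\]
Such points $w$ are dense in $C$, because $C$ is convex and not
contained in a line. Hence $f$ is constant, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(i)}]
Let $f\colon C\to C$ be $\alpha$-H\"older with $\alpha>p$, and write
$f(x)=\lambda x+b$. Since $C$ is bounded and has more than one point,
$\abs\lambda\leq1$. If $\abs\lambda<1$, the contraction principle gives
a fixed point. If $\lambda=1$, boundedness forces $b=0$. If
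$\lambda=-1$, then $b/2=(x+f(x))/2$ belongs to $C$ and is fixed by $f$.
\end{proof}

\section{Open sets}\label{sec:open}

\subsection{The spaces \texorpdfstring{$X(V)$}{X(V)}}

We build a tower $(X_k)$ over $X_0=\RR$, together with increasing
countable dense $\QQ$-linear subspaces $R_k\subseteq X_k$. At stage $k$,
bookkeeping supplies a nonzero $x_k\in R_{k-1}$, and we take
$H_k=\RR x_k$. We arrange that each nonzero element of
$R=\bigcup_kR_k$ occurs as $x_k$ infinitely often. Let $X$ be the limit.
Since $\dim X_k=\dim X_{k-1}+N_k-1$, the spaces $X_k$ are
finite-dimensional and $X$ is infinite-dimensional.

Let $V$ be a Banach space. For $x\in X_k$ and $v\in V$, let $x\otimes v$
be the function $s\mapsto x(s)v$ on $\Omega$. Let $X_k(V)$ be the linear
span of these functions, with the quasi-norm \eqref{eq:norm}. Then
\begin{equation}\label{eq:cross}
 \norm{x\otimes v}=\norm x\norm v.
\end{equation}
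For $x\neq0$, the space $x\otimes V$ is thus isometric to $V$. In
particular, it is a Banach space and is closed. Any extension $E[H,N,K]$
is spanned by $E$ and the vectors $\one_{\{b\}}h$ with $h\in H$, so by
induction
\[
 X_k(V)=X_{k-1}(V)[x_k\otimes V,N_k,K_k].
\]
Hence $(X_k(V))$ is a tower over $V$. We denote its limit by $X(V)$.

If $T\colon V\to W$ is bounded and linear, \eqref{eq:norm} shows that
$F\mapsto T\circ F$ extends to an operator
$\widetilde T\colon X(V)\to X(W)$ with $\lVert\widetilde T\rVert=\norm T$.
This assignment is linear and respects composition and identities.
Moreover, $\widetilde T$ is bounded below if and only if $T$ is.

Call a vector \emph{elementary} if it has the form $x\otimes v$ with
$x\in R\setminus\{0\}$ and $v\in V$. Finite sums of elementary vectors
are dense in $X(V)$.

\subsection{H\"older maps on balls}

\begin{lemma}\label{lem:polygon}
Let $B\subseteq X(V)$ be an open ball and let $g$ be a continuous map
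from $B$ into a $p$-Banach space. If $g(u+e)=g(u)$ whenever $e$ is
elementary and $[u,u+e]\subseteq B$, then $g$ is constant.
\end{lemma}

\begin{proof}
Let $c$ be the center of $B$, and let $h=e_1+\dots+e_m$ be a sum of
elementary vectors with $c+h\in B$. Join $c$ to $c+h$ by the polygonal
path whose steps are $e_1/n,\dots,e_m/n$, repeated $n$ times. It stays
within $d$-distance $n^{-p}\sum_j\norm{e_j}^p$ of the compact set
$[c,c+h]\subseteq B$, so it lies in $B$ for large $n$. Hence
$g(c+h)=g(c)$, and the points $c+h$ are dense in $B$.
\end{proof}

\begin{lemma}\label{lem:increments}
Let $B\subseteq X(V)$ be an open ball and let $\alpha>p$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $\alpha$-H\"older map from $B$ into a Banach space is
constant.
\item If $f\colon B\to X(W)$ is $\alpha$-H\"older, $e=x\otimes v$ is
elementary, and $[u,u+e]\subseteq B$, then $f(u+e)-f(u)\in x\otimes W$.
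\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=x\otimes v$ be elementary with $[u,u+e]\subseteq B$. By
Lemma~\ref{lem:chain}(i), the $k$th chain from $u$ to $u+e$ lies in $B$
for all large $k$ with $x_k=x$. Proposition~\ref{prop:directions}(ii)
gives (ii). Proposition~\ref{prop:directions}(i) and
Lemma~\ref{lem:polygon} give (i).
\end{proof}

\begin{proposition}\label{prop:local}
Let $\alpha>p$ and let $f$ be an $\alpha$-H\"older map from an open ball
of $X(V)$ into $X(W)$. Near the center of the ball,
$f(u)=\widetilde Tu+b$ for some bounded operator $T\colon V\to W$ and
some $b\in X(W)$.
\end{proposition}

\begin{proof}
After translations, the ball is $U(0,4r)$ and $f(0)=0$. Let
$e=x\otimes v$ be elementary with $\norm e^p<2r$. By
Lemma~\ref{lem:increments}(ii), the $\alpha$-H\"older map
$u\mapsto f(u+e)-f(u)$ sends $U(0,2r)$ into the Banach space
$x\otimes W$. By Lemma~\ref{lem:increments}(i) it is constant, that is,
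\begin{equation}\label{eq:elementary}
 f(u+e)-f(u)=f(e)\in x\otimes W\qquad(u\in U(0,2r)).
\end{equation}

Fix $h\in U(0,r)$ and put $g(u)=f(u+h)-f(u)$ for $u\in U(0,r)$. If $e$
is elementary and $u,u+e\in U(0,r)$, then $\norm e^p<2r$. Applying
\eqref{eq:elementary} at $u$ and at $u+h$ gives $g(u+e)=g(u)$. By
Lemma~\ref{lem:polygon}, $g$ is constant. Thus
\[
 f(u+h)=f(u)+f(h)\qquad(u,h\in U(0,r)).
\]
It follows that $nf(u/n)$ is independent of $n$ as soon as
$u/n\in U(0,r)$. Its value $Su$ defines a continuous additive map
$S\colon X(V)\to X(W)$. This map is linear and agrees with $f$ on
$U(0,r)$.

By \eqref{eq:elementary}, for each $x\in R\setminus\{0\}$ there is a
linear map $T_x\colon V\to W$ with $S(x\otimes v)=x\otimes T_xv$. By
\eqref{eq:cross}, $\norm{T_x}\leq\norm S$. If $x,y\in R$ are linearly
independent, then
\[
 (x+y)\otimes T_{x+y}v=x\otimes T_xv+y\otimes T_yv,
\]
so $T_x=T_{x+y}=T_y$. Since $R$ is not contained in a line, all the
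operators $T_x$ are equal to one operator $T$. Therefore
$S=\widetilde T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Only the description of $f$ remains to be proved. By
Proposition~\ref{prop:local} and Lemma~\ref{lem:Baire}, $f$ is the
restriction of a continuous affine map. That map is Lipschitz, so a
second application of Proposition~\ref{prop:local} shows that its linear
part is $\widetilde T$ for some $T$.
\end{proof}

\section{The critical exponent}\label{sec:critical}

To prove Theorem~\ref{thm:B} we adapt the construction of Lin and
Sternfeld \cite{LS}, which pushes points along an infinite polygonal
ray. A \emph{$q$-seminorm}, $0<q\leq1$, is an absolutely homogeneous
function $\nu\geq0$ such that $\nu^q$ is subadditive.

\begin{lemma}\label{lem:ray}
Let $\nu\leq\norm{\,\cdot\,}$ be a $q$-seminorm on a $p$-Banach space
$Y$, and let $A\subseteq Y$ be bounded but not totally bounded for
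$\nu$. There is a $q$-H\"older map $f\colon Y\to Y$ with positive
displacement, each of whose values is a convex combination of $0$ and at
most two points of $A$.
\end{lemma}

\begin{proof}
A bounded set that lies arbitrarily $\nu$-close to finite-dimensional
subspaces is totally bounded for $\nu$. Hence there are $\delta>0$ and
$(e_n)_{n\geq1}$ in $A$ such that $\nu(e_n-y)\geq\delta$ for all
$y\in\spn\{e_j:j<n\}$. For such $y$, the vector $w=y+ae_n+be_{n+1}$
satisfies
\[
 \nu(w)\geq\delta\abs b,\qquad
 \nu(w)^q\geq\delta^q\abs a^q-\abs b^q\sup_j\nu(e_j)^q.
\]
So there is $c\in(0,\delta]$, independent of $n$, with
\begin{equation}\label{eq:top}
 \nu(y+ae_n+be_{n+1})\geq3c\max\{\abs a,\abs b\}.
\end{equation}

Let $e_0=0$, and let $\gamma\colon[0,\infty)\to Y$ be affine between
consecutive integers, with $\gamma(n)=e_n$. We claim that
\begin{align}
 \nu(\gamma(t)-\gamma(s))&\geq c\min\{1,t-s\}
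   &&(0\leq s<t),\label{eq:sep1}\\
 \nu(\gamma(t)-\lambda\gamma(s))&\geq c
   &&(t\geq s+2,\ 0\leq\lambda\leq1).\label{eq:sep2}
\end{align}
For \eqref{eq:sep1}, let $n<t\leq n+1$. If $s\geq n$, the difference is
$(t-s)(e_{n+1}-e_n)$ and the estimate is clear. If $s<n$, its
coefficients $a$ and $b$ at $e_n$ and $e_{n+1}$ satisfy $b=t-n$ and
$a+b=\min\{1,n-s\}$. Thus $a+2b\geq\min\{1,t-s\}$, and \eqref{eq:top}
applies. For \eqref{eq:sep2}, take $n=\lfloor t\rfloor$. Then
$\gamma(s)\in\spn\{e_j:j<n\}$, so $a+b=1$ and \eqref{eq:top} applies
again.

Put $\sigma(x,y)=\nu(x-y)^q$, $r=c^q/8$, and
$\rho(x)=\inf_t\sigma(x,\gamma(t))$. On the set $O=\{\rho<r\}$ define
\[
 \phi(x)=\inf\set{t+r^{-1}\sigma(x,\gamma(t)):\sigma(x,\gamma(t))<4r}.
\]
By \eqref{eq:sep1}, any two values of $t$ allowed in this infimum differ
by less than $1$. Consequently,
\begin{equation}\label{eq:phi}
 \abs{\phi(x)-t}\leq1\qquad\text{whenever }\sigma(x,\gamma(t))<r,
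\end{equation}
and values of $t$ with $\sigma(x,\gamma(t))\geq2r$ do not affect the
infimum. If $y\in O$ and $\sigma(x,y)<2r$, the remaining values of $t$
are allowed for $y$. By symmetry we get
$\abs{\phi(x)-\phi(y)}\leq\sigma(x,y)/r$ in this case.

Let
\[
 \chi_1=\min\{1,(3-3\rho/r)_+\},\qquad
 \chi_2=\min\{1,(2-3\rho/r)_+\}.
\]
Define $f=0$ outside $O$, and
\[
 f(x)=\chi_1(x)\,\gamma\bigl((\phi(x)-3)_++6\chi_2(x)\bigr)
 \qquad(x\in O).
\]
The map $(\lambda,t)\mapsto\lambda\gamma(t)$ is bounded and Lipschitz on
$[0,1]\times[0,\infty)$. The functions $\chi_1$ and $\chi_2$ are
Lipschitz for $\sigma$, and $\chi_1$ vanishes outside $O$. Therefore,
for some $L$,
\[
 \norm{f(x)-f(y)}\leq L\sigma(x,y)\leq L\norm{x-y}^q\qquad(x,y\in Y).
\]

It remains to check that $\sigma(x,f(x))\geq r/3$. If $x\in O$, fix $t$
with $\sigma(x,\gamma(t))<r$. Suppose first that $\rho(x)\leq r/3$. Then
$f(x)=\gamma(t')$, where $t'\geq\phi(x)+3\geq t+2$ by \eqref{eq:phi}. So
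\eqref{eq:sep2} gives $\sigma(x,f(x))\geq8r-r$.

Now suppose that $\rho(x)>r/3$. There is nothing to prove if $f(x)$ lies
on the ray $\gamma([0,\infty))$. Otherwise $0<\chi_1(x)<1$, whence
$\chi_2(x)=0$. Also $\phi(x)>4$, because
$\lambda\gamma(s)=\gamma(\lambda s)$ for $\lambda,s\in[0,1]$. Thus
$f(x)=\chi_1(x)\gamma(s)$ with $s=\phi(x)-3\leq t-2$, and
\eqref{eq:sep2} again gives $\sigma(x,f(x))\geq7r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $q=p$ and $\nu=\norm{\,\cdot\,}$ in Lemma~\ref{lem:ray}. For a
convex set, translate it so that it contains $0$ and use it as $A$. For
the ball, use $A=2^{-1/p}B_Y$; convex combinations of $0$ and two points
of this set lie in $B_Y$. In both cases the restriction of $f$ is the
required self-map.

For the last assertion, take $q=1$ and
$\nu(x)=\sup\{\abs{x^*(x)}:x^*\in B_{Y^*}\}$. If $B_Y$ were totally
bounded for $\nu$, the Arzel\`a--Ascoli theorem would make $B_{Y^*}$
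totally bounded in $Y^*$, so $Y^*$ would be finite-dimensional. Hence
Lemma~\ref{lem:ray} applies to $A=2^{-1/p}B_Y$.
\end{proof}

\section{Applications}\label{sec:applications}

In this section $X=X(\RR)$, and $V$ and $W$ are arbitrary Banach spaces.

\subsection{Balls and spheres}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(ii)} and \textup{(iii)}]
Let $f\colon B_X\to B_X$ be $\alpha$-H\"older with $\alpha>p$. By
Theorem~\ref{thm:C} and continuity, $f(x)=\lambda x+b$ on $B_X$, and
necessarily $\abs\lambda\leq1$. If $\abs\lambda<1$, the contraction
principle applies. If $\abs\lambda=1$, then $B_X+b\subseteq B_X$ by
symmetry, so $b=0$ and $f(0)=0$. This proves (ii). If $\lambda\neq0$,
the range of $f$ has nonempty interior and cannot lie in $S_X$. This
proves (iii).
\end{proof}

In particular, $S_X$ is neither a Lipschitz retract of $B_X$ nor
Lipschitz isomorphic to it.

\subsection{A Mazur--Ulam theorem for Lipschitz isomorphisms}

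Rolewicz \cite{Rolewicz} extended the Mazur--Ulam theorem on surjective
isometries to quasi-Banach spaces. For the spaces $X(V)$, a bi-Lipschitz
condition is enough.

\begin{corollary}\label{cor:MU}
Every Lipschitz isomorphism from $X(V)$ onto a quasi-Banach space $Y$ is
affine. In particular, every Banach space embeds linearly and
isometrically in a $p$-Banach space that is determined by its Lipschitz
structure.
\end{corollary}

\begin{proof}
Let $f\colon X(V)\to Y$ be a Lipschitz isomorphism with $f(0)=0$. For
$y\in Y$, the map $\Phi_y(u)=f^{-1}(f(u)+y)$ is Lipschitz, hence affine
by Theorem~\ref{thm:C}. Since $f^{-1}$ is Lipschitz, $\Phi_y(u)-u$ is
bounded as $u$ varies. So $\Phi_y$ is the translation by
$\Phi_y(0)=f^{-1}(y)$. This says that $f^{-1}$ is additive, and being
continuous it is linear.
\end{proof}

\subsection{Linear structure as Lipschitz structure}

\begin{corollary}\label{cor:category}
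The following assertions hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X(V)$ admits a bi-Lipschitz embedding into $X(W)$ if and only if
$V$ is isomorphic to a subspace of $W$.
\item $X(V)$ is Lipschitz isomorphic to a Lipschitz retract of $X(W)$ if
and only if $V$ is isomorphic to a complemented subspace of $W$.
\item $X(V)$ and $X(W)$ are Lipschitz isomorphic if and only if $V$ and
$W$ are isomorphic.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:C}, every Lipschitz map between these spaces is a
translate of some $\widetilde T$. Such a map is a bi-Lipschitz embedding
exactly when $T$ is bounded below. Moreover, $\widetilde S\widetilde T$
is the identity exactly when $ST$ is.
\end{proof}

Since $X(\RR^n)$ is isomorphic to $X^n$, there is no bi-Lipschitz
embedding of $X^{n+1}$ into $X^n$. Gowers \cite{Gowers} constructed two
nonisomorphic separable Banach spaces, each isomorphic to a complemented
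subspace of the other. Corollary~\ref{cor:category} turns them into two
separable $p$-Banach spaces, each linearly complemented in the other,
that are not even Lipschitz isomorphic.

\subsection{A rigid space with the Schur \texorpdfstring{$p$}{p}-property}

A $p$-Banach space has the \emph{Schur $p$-property} \cite{AABC} if each
of its infinite bounded uniformly separated subsets contains a sequence
equivalent to the unit vector basis of $\ell_p$. Examples with trivial
dual were found in \cite[Theorem~7.12]{AAC}. By
Lemma~\ref{lem:increments}(i), $X^*=\{0\}$, and we now show that $X$ is
such an example. We use the following selection lemma
\cite[Lemma~3.1]{AAC}. Let $T$ be a bounded operator from a $p$-Banach
space into an $\ell_p$-sum of $p$-Banach spaces, with coordinate
operators $T_n$. If $(F_n)$ is bounded and $\limsup_n\norm{T_nF_n}>0$,
then $(F_n)$ has a subsequence equivalent to the unit vector basis of
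$\ell_p$.

\begin{proposition}\label{prop:Schur}
The space $X$ has the Schur $p$-property.
\end{proposition}

\begin{proof}
The operators $J_S$ and formula \eqref{eq:norm} extend to $X$ by
continuity. Put $\abs F_m^p=\sum_{S\subseteq[m]}\norm{J_SF}^p$. We first
show that $B_X$ is totally bounded for each $\abs{\,\cdot\,}_m$. Let
$j>m$ and $F\in B_{X_j}$. Lemma~\ref{lem:extension}(iii), with $n=1$,
gives $s\in[N_j]$ such that $F(s)\in B_{X_{j-1}}$ and
\[
 \abs{F-F(s)}_m^p=\frac1{N_j}\sum_t\abs{F(t)-F(s)}_m^p\leq\frac1{K_j}.
\]
Iterating, for $k>l\geq m$ and $F\in B_{X_k}$ we find $F'\in B_{X_l}$
with $\abs{F-F'}_m^p\leq\sum_{j>l}K_j^{-1}$. This bound tends to zero
with $l$, the balls $B_{X_l}$ are compact, and their union is dense in
$B_X$. The claim follows.

Let $A\subseteq X$ be infinite, bounded and $\delta$-separated. For
every $m$ there are distinct $F,G\in A$ with
$\abs{F-G}_m^p<\delta^p/3$. Hence one of them, say $F$, satisfies
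$\norm F^p-\abs F_m^p\geq\delta^p/3$. We can therefore choose
recursively $0=m_0<m_1<\cdots$ and $F_n\in A$ with
\[
 \abs{F_n}_{m_n}^p-\abs{F_n}_{m_{n-1}}^p\geq\delta^p/4.
\]
Let $T_n$ be the family of those $J_S$ for which $S\subseteq[m_n]$ and
$S\not\subseteq[m_{n-1}]$. By \eqref{eq:norm}, $(T_n)$ defines a
contraction into an $\ell_p$-sum, and $\norm{T_nF_n}^p\geq\delta^p/4$.
The selection lemma completes the proof.
\end{proof}

Thus $X$ is $\ell_p$-saturated \cite[Lemma~7.1]{AAC}, although every
Lipschitz map from $X$ into itself is a homothety. The proof also shows
that the inclusion $J_\varnothing\colon X\to L_p(\Omega^2)$ is compact.
Linearly rigid spaces admitting nonzero compact operators were
constructed earlier by Sisson \cite{Sisson}.

\end{document}
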